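\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Y}{\C[\mathbf{y}]}
\newcommand{\rot}{\geq_{\mathrm{rot}}}
\newcommand{\srot}{>_{\mathrm{rot}}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\Hilb}{Hilb}
\newcommand{\scd}{\mathrm{sc}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{A straight-line basis for Haiman ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Haiman ideal $J(d)\subseteq\C[x_1,\dots,x_n,y_1,\dots,y_n]$ has a bihomogeneous $\Y$-basis that is triangular for the rotational order, by a recent theorem of Turner. We give a short proof by writing down such a basis. Each element is obtained by following a line segment in $\R^n$ and applying a divided difference or a linear factor whenever the segment meets certain hyperplanes. The proof is elementary and self-contained. We also explain how the formula is motivated by affine Springer fibers and Coulomb branches.
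\end{abstract}

\maketitle

\section{Introduction}

Fix integers $n,d\geq1$. In the ring $R=\C[x_1,\dots,x_n,y_1,\dots,y_n]$, let $I_{ij}=(x_i-x_j,\,y_i-y_j)$ and let
$$J(d)=\bigcap_{i<j} I_{ij}^{\,d}$$
be the \emph{Haiman ideal}. It is bigraded by the degrees in $x$ and in $y$, which we record with $q$ and $t$. Haiman \cite{Haiman} deduced from his polygraph theorem that $J(d)$ is a free module over $\Y=\C[y_1,\dots,y_n]$. Gorsky and Hogancamp \cite{GH} gave a second proof through link homology, where the computations of \cite{EH,Hog} also supply the Hilbert series. Kivinen \cite{Kiv} gave a third, which rests on the purity of equivalued affine Springer fibers \cite{GKM04,GKM06}.

Turner \cite{Turner} recently refined freeness to a statement about leading terms. It involves a total order $\rot$ on $\Z_{\geq0}^n$, two statistics $\area$ and $\dinv^d$, and a filtration of $J(d)$ by submodules $N_v$, all of which are recalled below. His argument is a recursion on the associated graded modules. Its main step, called closing up, is established by localizing to the cases $n\leq3$ and then applying Serre's conditions and Hartogs' lemma, so it does not produce the basis elements. We give a direct proof of his theorem.

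\begin{thm}[{\cite[Theorem 1]{Turner}}]\label{thm:main}
There are bihomogeneous polynomials $p_e\in J(d)$, for $e\in\Z_{\geq0}^n$, such that:
\begin{enumerate}
\item $N_{0^n}=J(d)$;
\item $p_e$ has bidegree $(\area(e),\dinv^d(e))$;
\item $p_e=c_e(\mathbf y)\,x^e+\sum_{f\srot e}c_{e,f}(\mathbf y)\,x^f$ with $c_e\neq0$;
\item for every $v\in[0,d]^n$, the set $\{p_e\mid e\rot v\}$ is a basis of $N_v$ over $\Y$.
\end{enumerate}
\end{thm}

\begin{cor}
The $\Y$-module $J(d)$ is free, and
$$\Hilb_{q,t}J(d)=(1-t)^{-n}\sum_{e\in\Z_{\geq0}^n}q^{\area(e)}\,t^{\dinv^d(e)}.$$
\end{cor}

We define $p_e$ by an explicit formula, and we verify that it lies in $J(d)$ one diagonal at a time. There is no induction on $n$, and no geometry or homological algebra. The coefficient $c_e$ is the product \eqref{eq:ce} below, and part (4) is proved for all $v\in\Z_{\geq0}^n$. The formula is modeled on Webster's description of Coulomb branches by paths \cite{Webster}, but no result from the literature is needed in the proof.

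Section~\ref{sec:seq} translates the order and the statistics into properties of a real vector $e+\theta$. Section~\ref{sec:basis} constructs the $p_e$ and proves Theorem~\ref{thm:main}; the main point is Theorem~\ref{thm:vanish}. Section~\ref{sec:conn} describes where the construction comes from.

\section{Integer sequences and real shifts}\label{sec:seq}

As in \cite{Turner}, sequences are displayed as $e=(e_n,\dots,e_1)$, and $x^e=\prod_ix_i^{e_i}$. The next two definitions are taken from there.

\begin{defn}
Put $\area(e)=\sum_ie_i$ and $\dinv^d(e)=\sum_{i>j}\scd^d(e_i-e_j)$, where $\scd^d(k)=\max(0,d+k)$ for $k\leq0$ and $\scd^d(k)=\max(0,d+1-k)$ for $k\geq1$.
\end{defn}

\begin{defn}
When $e_n>0$, the \emph{rotation} of $e$ is $\rho(e)=(e_{n-1},\dots,e_1,e_n-1)$. The \emph{rotational order} compares $e,f\in\Z_{\geq0}^n$ recursively. If $e_n$ and $f_n$ are both positive, compare $\rho(e)$ with $\rho(f)$. If both are zero, delete them and compare what remains. If exactly one is zero, the sequence containing it is the smaller one. Two empty sequences are equal.
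\end{defn}

For $b\in\R^n$, let $b^\uparrow$ be the list of the entries of $b$ in increasing order.

\begin{lem}\label{lem:order}
Let $\theta\in\R^n$ satisfy $\theta_1>\dots>\theta_n>\theta_1-1$. Then
$$e\rot f\iff (e+\theta)^\uparrow\geq_{\mathrm{lex}}(f+\theta)^\uparrow .$$
\end{lem}

\begin{proof}
We use induction on $n+\area(e)$, for all $\theta$ at once. The least entry of $e+\theta$ is $\theta_n$ if $e_n=0$, and is larger otherwise. This settles the case where exactly one of $e_n,f_n$ is zero. If both are zero, the two lists begin with $\theta_n$, and we delete it. If both are positive, put $\theta'=(\theta_{n-1},\dots,\theta_1,\theta_n+1)$. This vector satisfies the hypothesis, and $\rho(e)+\theta'$ and $\rho(f)+\theta'$ are rearrangements of $e+\theta$ and $f+\theta$.
\end{proof}

From now on, fix real numbers $1>\theta_1>\dots>\theta_n>0$ such that $1,\theta_1,\dots,\theta_n$ are linearly independent over $\Q$. Given $e$, we write
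$$a=e+\theta,\qquad r_{ij}=a_i-a_j,$$
and we define
\begin{equation}\label{eq:ce}
\Delta_e=\prod_{r_{ij}>0}(y_i-y_j),\qquad
c_e=\prod_{r_{ij}>0}(y_i-y_j)^{\max(0,\;d-\lfloor r_{ij}\rfloor)}.
\end{equation}
For $i>j$ and $k=e_i-e_j$ we have $k-1<r_{ij}<k$. So $\lfloor|r_{ij}|\rfloor$ equals $-k$ if $k\leq0$, and $k-1$ if $k\geq1$. Therefore
\begin{equation}\label{eq:deg}
\deg c_e=\dinv^d(e).
\end{equation}

\begin{example}
Take $d=1$ and $(\theta_3,\theta_2,\theta_1)$ close to $(0.1,\,0.2,\,0.5)$. The sequences $210$ and $120$ give the sorted lists $(0.5,\,1.2,\,2.1)$ and $(0.5,\,1.1,\,2.2)$, so $210\srot120$. Reading off the gaps smaller than $1$ gives $c_{210}=(y_3-y_2)(y_2-y_1)$ and $c_{120}=y_3-y_1$.
\end{example}

\section{Filtration and basis}\label{sec:basis}

\begin{defn}[\cite{Turner}]
For $v\in\Z_{\geq0}^n$, let $F_v\subseteq R$ be the ideal generated by the $x^e$ with $e\rot v$, and let $N_v=F_v\cap J(d)$.
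\end{defn}

By Lemma~\ref{lem:order}, raising an entry of a sequence moves it up in the order. Hence $F_v$ is the $\Y$-span of the $x^e$ with $e\rot v$, and $N_{0^n}=J(d)$.

Write a nonzero $P\in R$ as $\sum_fP_f(\mathbf y)x^f$. The \emph{leading exponent} of $P$ is the $\rot$-smallest $e$ with $P_e\neq0$. We first restrict the possible coefficients $P_e$.

\begin{lem}\label{lem:div}
If $P\in J(d)$ has leading exponent $e$, then $c_e$ divides $P_e$.
\end{lem}

\begin{proof}
Fix $i,j$ with $r_{ij}>0$ and $\ell=\lfloor r_{ij}\rfloor<d$. We must show that $(y_i-y_j)^{d-\ell}$ divides $P_e$. The ideal $I_{ij}^{\,d}$ is homogeneous in $x_i,x_j$ jointly and in each of the other $x$ variables. So it contains the part of $P$ supported on the monomials $x^e(x_j/x_i)^k$, $k\in\Z$.

Passing from $x^e$ to $x^e(x_j/x_i)^k$ replaces the entries $a_i,a_j$ of $a$ by $a_i-k,\ a_j+k$. If $k<0$ or $k>\ell$, one of the new entries is below $\min(a_i,a_j)$. The sorted list then drops lexicographically, so this monomial does not occur in $P$. Our part of $P$ is thus $x^eH(x_j/x_i)$, where $H\in\Y[z]$ has degree at most $\ell$ in $z$ and $H(0)=P_e$.

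Set $x_j=1+z$ and all other $x$ variables equal to $1$. We get $(1+z)^{e_j}H(1+z)\in(z,y_i-y_j)^d$. Since $1+z$ is invertible modulo this ideal, $H(1+z)$ lies in it as well. Each of the coefficients of $z^0,\dots,z^\ell$ in $H(1+z)$ is therefore divisible by $(y_i-y_j)^{d-\ell}$. Now put $z=-1$.
\end{proof}

\subsection{The straight-line formula}

It remains to find an element of $J(d)$ with leading term $c_ex^e$. We allow real exponents: we work in the group algebra of $\R^n$ over $\C(\mathbf y)$, with basis $x^b$ for $b\in\R^n$. Permutations act on the $x$'s and the $y$'s together. Let $\sigma_{ij}$ be the transposition of $i$ and $j$, and let
$$\partial_{ij}\,g=\frac{g-\sigma_{ij}\,g}{y_i-y_j}.$$

\begin{defn}\label{def:p}
Fix $e$. Each pair $(i,j)$ with $r_{ij}>0$ contributes the following \emph{times}, each carrying an operator:
\begin{itemize}
\item the \emph{division times} $k/r_{ij}$, for integers $1\leq k\leq\lfloor r_{ij}\rfloor$, carry $\partial_{ij}$;
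\item the \emph{multiplication times} $k/(r_{ij}-d)$, for integers $1\leq k\leq\lfloor r_{ij}\rfloor-d$, carry multiplication by $y_i-y_j$.
\end{itemize}
These times are irrational and lie in $(0,1)$. They are also distinct: the reciprocal of a time lies in $(\theta_i-\theta_j)/k+\Q$, which determines $i,j,k$, and $d\neq0$. List them as $s_1<\dots<s_M$, with operators $T_1,\dots,T_M$, and put $s_0=0$, $s_{M+1}=1$ and $T_{M+1}=\mathrm{id}$. Define
$$g_0=1,\qquad g_m=T_m\bigl(x^{(s_m-s_{m-1})a}\,g_{m-1}\bigr),\qquad p_e=\Delta_e^{\,d}\;x^{-\theta}\,g_{M+1}.$$
\end{defn}

At a division time $s$ of $(i,j)$ we have $sa_i-sa_j\in\Z$, so
\begin{equation}\label{eq:coset}
\sigma_{ij}\ \text{preserves the coset}\ sa+\Z^n.
\end{equation}
In particular, all exponents in $g_m$ lie in $s_ma+\Z^n$.

\begin{prop}\label{prop:lead}
The element $p_e$ lies in $\C(\mathbf y)[x_1,\dots,x_n]$ and is bihomogeneous of bidegree $(\area(e),\dinv^d(e))$. It is the sum of $c_ex^e$ and terms involving $x^f$ with $f\srot e$.
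\end{prop}

\begin{proof}
Expand $g_{M+1}$ by selecting either $1$ or $-\sigma_{ij}$ in the numerator of each $\partial_{ij}$. All the resulting terms have the same degree in $y$. The exponent of $x$ in a term is
$$b=\sum_{m=1}^{M+1}(s_m-s_{m-1})\,w_m a,$$
where $w_m$ is the composite of the transpositions selected at steps $m,\dots,M$. This is a convex combination, with positive weights, of rearrangements of $a$. So the entries of $b$ are positive and have the same sum as those of $a$. As $b\in a+\Z^n$ and $\theta_i<1$, we get $b=f+\theta$ with $f\in\Z_{\geq0}^n$ and $\area(f)=\area(e)$.

For each $k$, the sum of the $k$ smallest entries is a concave symmetric function on $\R^n$, so it is at least as large at $b$ as at $a$. Hence $b^\uparrow\geq_{\mathrm{lex}}a^\uparrow$, that is, $f\rot e$.

The vectors $w_ma$ all lie on the sphere of radius $\|a\|$, so $b=a$ forces $w_ma=a$ for every $m$. Since $a$ has distinct entries, this means that no transposition was selected. Thus a single term contributes to $x^e$, and the exponent of $y_i-y_j$ in its contribution to $p_e$ is
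$$d-\lfloor r_{ij}\rfloor+\max(0,\lfloor r_{ij}\rfloor-d)=\max(0,d-\lfloor r_{ij}\rfloor).$$
The coefficient of $x^e$ is therefore $c_e$, and \eqref{eq:deg} gives the degree in $y$.
\end{proof}

\begin{thm}[Vanishing on the diagonals]\label{thm:vanish}
For every $e$, the element $p_e$ is a polynomial and belongs to $J(d)$.
\end{thm}

We prove this in Section~\ref{sec:vanish}. The main theorem follows from it at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) was noted above. Parts (2) and (3) are Proposition~\ref{prop:lead} and Theorem~\ref{thm:vanish}. They show that the $p_e$ with $e\rot v$ lie in $N_v$. These elements are independent over $\Y$ because their leading exponents are distinct.

The module $N_v$ is graded by the degree in $x$, so let $P\in N_v$ be nonzero and homogeneous in $x$. Its leading exponent $e$ satisfies $e\rot v$. By Lemma~\ref{lem:div}, $P_e/c_e\in\Y$. Then $P-(P_e/c_e)\,p_e$ is an element of $N_v$ of the same degree in $x$, and it is either zero or has a larger leading exponent. Each degree has only finitely many exponents, so repeating this step expresses $P$ in terms of the $p_e$ with $e\rot v$.
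\end{proof}

\subsection{Basis elements for $n=3$}

Real exponents can be avoided in computations. At the division time $s=k/r_{ij}$, the monomial $x^{sa}x_i^{-k}$ is fixed by $\sigma_{ij}$. So one may start from $1$, apply $x_i^{-k}\partial_{ij}\,x_i^{k}$ at each such time and the factor $y_i-y_j$ at each multiplication time, and finally multiply by $\Delta_e^{\,d}x^e$. Here are three cases with $n=3$ and $d=1$, where we abbreviate $y_{ij}=y_i-y_j$.

For $e=210$ the only time is $1/r_{31}$, and
$$p_{210}=y_{32}\,y_{21}\,x_2x_3(x_3-x_1).$$
For $e=001$ the times are $1/r_{13}<1/r_{12}$, and
$$p_{001}=y_{12}y_{13}y_{23}\;\partial_{12}\partial_{13}(x_1)=x_1y_{23}-x_2y_{13}+x_3y_{12},$$
which is the determinant appearing in \cite[Section 3.2]{Turner}. For $e=002$, assume $\theta_2-\theta_3<\theta_1-\theta_2$. The operators then occur in the order $\partial_{13},\partial_{12},y_{13},y_{12},\partial_{13},\partial_{12}$. Since $\partial_{12}\partial_{13}(x_1)$ is symmetric, we find
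$$p_{002}=p_{001}\cdot\partial_{12}\partial_{13}(x_1y_{12}y_{13})=(x_1+x_2+x_3)\,p_{001}.$$

\subsection{Proof of vanishing on the diagonals}\label{sec:vanish}

For $n=1$ we have $p_e=x^e$ and $J(d)=R$, so assume $n\geq2$. For $i\neq j$, let $O_{ij}$ be the ring obtained from $\Y$ by inverting all differences of two $y$ variables except $\pm(y_i-y_j)$, and let
$$u_{ij}=\frac{x_i-x_j}{y_i-y_j}.$$
The idea is that by time $s$, only about $sd$ factors of $u_{ij}$ have accumulated. The next definition makes this precise when $sd$ is not an integer.

\begin{defn}
For $s\in[0,1]$, let $L_{ij}(s)=L_{ji}(s)$ be the $O_{ij}$-span of the following elements, in which $k\in\Z_{\geq0}$ and $b\in sa+\Z^n$:
\begin{itemize}
\item[(A)] $u_{ij}^k\,x^b$, where $k\leq sd$;
\item[(B)] $u_{ij}^k\,x^b\,h$, where $k+|b_i-b_j|<sd+1$ and $h\in\C[x_1^{\pm1},\dots,x_n^{\pm1}]$ is fixed by $\sigma_{ij}$.
\end{itemize}
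\end{defn}

\begin{lem}\label{lem:inv}
We have $g_m\in L_{ij}(s_m)$ for all $i\neq j$ and all $0\leq m\leq M+1$.
\end{lem}

\begin{proof}
The element $g_0=1$ is of type (A). Assume the lemma for $m-1$, and put $s=s_{m-1}$, $s'=s_m$ and $g=x^{(s'-s)a}g_{m-1}$, so that $g_m=T_mg$.

\smallskip
\emph{Step 1: moving along the segment.} Let $r=r_{ij}>0$ and $u=u_{ij}$. We claim that $g\in L_{ij}(s')$, except possibly when $T_m$ is multiplication by $y_i-y_j$, and that in this case $T_mg\in L_{ij}(s')$.

Multiplication by $x^{(s'-s)a}$ takes type (A) at time $s$ to type (A) at time $s'$. For an element $u^kx^bh$ of type (B) at time $s$, put
$$b(\tau)=b+(\tau-s)a,\qquad \lambda_\pm(\tau)=k\pm\bigl(b_i(\tau)-b_j(\tau)\bigr)-\tau d .$$
Then $u^kx^{b(\tau)}h$ is of type (B) at time $\tau$ as long as $\lambda_+(\tau)<1$ and $\lambda_-(\tau)<1$. Both inequalities hold at $\tau=s$. The second persists, because $\lambda_-$ has slope $-r-d$. The function $\lambda_+$ has slope $r-d$, and $\lambda_+(\tau)\in\tau(r-d)+\Z$.

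Suppose the first inequality fails at $s'$. Then $r>d$, and $\lambda_+(\tau)=1$ for some $\tau\in(s,s']$. So $\tau(r-d)$ is a positive integer not exceeding $r-d$, which says that $\tau$ is a multiplication time of $(i,j)$. Hence $\tau=s'$ and $T_m$ is multiplication by $y_i-y_j$. Adding $\lambda_+(s')=1$ to $\lambda_-(s')<1$ gives $k-1<s'd$. If $k\geq1$, then
$$(y_i-y_j)\,u^kx^{b(s')}h=u^{k-1}(x_i-x_j)\,x^{b(s')}h$$
is a combination of elements of type (A) at time $s'$. If $k=0$, then $x^{b(s')}h$ is already such a combination. This proves the claim.

\smallskip
Every $L_{ij}(s')$ is a $\Y$-module, so we are done unless $s'$ is a division time. From here on let $T_m=\partial_{ij}$ and $\sigma=\sigma_{ij}$. By Step 1, $g$ lies in $L_{i'j'}(s')$ for \emph{every} pair $\{i',j'\}$.

\smallskip
\emph{Step 2: the other diagonals.} By \eqref{eq:coset}, $\sigma$ maps $L_{i'j'}(s')$ onto $L_{\sigma(i')\sigma(j')}(s')$. So $\sigma g$ also lies in all of these modules. If $\{i',j'\}\neq\{i,j\}$, then $y_i-y_j$ is a unit in $O_{i'j'}$, and thus $\partial_{ij}g\in L_{i'j'}(s')$.

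\smallskip
\emph{Step 3: the diagonal $\{i,j\}$.} We show that $\partial_{ij}$ preserves $L_{ij}(s')$. Both $\sigma$ and $\partial_{ij}$ preserve $O_{ij}$, and $\partial_{ij}(cz)=\partial_{ij}(c)\,z+\sigma(c)\,\partial_{ij}(z)$. So it is enough to apply $\partial_{ij}$ to the spanning elements. For these, $\delta=b_i-b_j$ is an integer. Note also that $\sigma$ fixes $u=u_{ij}$.

An element of type (B) with $\delta=0$ is fixed by $\sigma$, so $\partial_{ij}$ kills it. An element of type (B) with $\delta\neq0$ has $k<s'd$, so it is a combination of elements of type (A). For an element $u^kx^b$ of type (A), write $x^b=x^{b'}x_i^\delta$, so that $b'_i=b'_j$. Then
$$\partial_{ij}(u^kx^b)=u^{k+1}\,x^{b'}\,\frac{x_i^\delta-x_j^\delta}{x_i-x_j}.$$
The last factor is a Laurent polynomial fixed by $\sigma$. Since $k\leq s'd$ and $s'd$ is irrational, we have $k+1<s'd+1$. So the result is of type (B).
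\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanish}]
At $s=1$, the elements of both types have $k\leq d$ and $b\in\theta+\Z^n$. Since $(y_i-y_j)^d\,u_{ij}^k\in I_{ij}^{\,d}$ for $k\leq d$, Lemma~\ref{lem:inv} gives
$$p_e\in I_{ij}^{\,d}\cdot O_{ij}[x_1^{\pm1},\dots,x_n^{\pm1}]\qquad\text{for all }i\neq j.$$
In particular, the coefficients of $p_e$ lie in $\bigcap_{i\neq j}O_{ij}=\Y$, so $p_e\in R$ by Proposition~\ref{prop:lead}. Clearing denominators, we get $Dp_e\in I_{ij}^{\,d}$, where $D$ is a product of $x$ variables and of differences $y_{i'}-y_{j'}$ with $\{i',j'\}\neq\{i,j\}$. The order of vanishing along the linear subspace $x_i=x_j$, $y_i=y_j$ is additive on products, and $D$ has order zero. Hence $p_e\in I_{ij}^{\,d}$.
\end{proof}

\begin{remark}
No property of $\C$ was used, so Theorem~\ref{thm:main} holds over any field.
\end{remark}

\section{Connections to affine Springer fibers and Coulomb branches}\label{sec:conn}

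This section records the sources of the ideas; nothing above depends on it.

Kivinen \cite{Kiv}, building on Goresky, Kottwitz and MacPherson \cite{GKM04}, identified $J(d)[x_1^{-1},\dots,x_n^{-1}]$ with the equivariant Borel--Moore homology of an unramified affine Springer fiber, up to the $d$-th power of the Vandermonde determinant in the $y$'s. The affine paving of \cite{GKM06} gives that homology a triangular basis, so it is natural to expect one for $J(d)$. Carlsson and Mellit \cite{CM} relate such pavings to their combinatorial formula for powers of the nabla operator, and they describe the homology inside the nil Hecke ring of Kostant and Kumar \cite{KK}. Examining one diagonal at a time, as we do in Lemmas~\ref{lem:div} and~\ref{lem:inv}, is an algebraic form of the reduction to rank one in \cite{GKM04}.

The closest precedent for Definition~\ref{def:p} is Webster's extended category for a Coulomb branch \cite[Section 3]{Webster}. Its morphisms are represented by paths, with Demazure operators at the root hyperplanes and linear factors at the matter hyperplanes. The Coulomb branch relevant to $J(d)$ is that of $GL_n$ with adjoint matter; see \cite{GKO}. Our division and multiplication times imitate the two kinds of crossings along the segment $s\mapsto(sa,sd)$, whose last coordinate plays the role of the flavor parameter. The expansion in Proposition~\ref{prop:lead} is a sum over foldings of a straight path, in the manner of Littelmann \cite{Lit} and of Lenart and Postnikov \cite{LP}.

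What we add is the explicit formula inside $R$, together with Lemma~\ref{lem:inv}, which proves directly that the formula lands in $J(d)$. That lemma takes the place of the purity theorem in the geometric approach and of the closing up theorem in \cite{Turner}. The factor that governs closing up is still visible in the leading coefficients: for $e\in\Z_{\geq0}^{n-1}$, formula \eqref{eq:ce} gives
$$c_{0e}=c_e\prod_{i<n}(y_i-y_n)^{\max(0,\,d-e_i)}.$$

\begin{thebibliography}{99}

\bibitem{CM} E. Carlsson and A. Mellit, \emph{GKM spaces, and the signed positivity of the nabla operator}, arXiv:2110.07591.

\bibitem{EH} B. Elias and M. Hogancamp, \emph{On the computation of torus link homology}, Compos. Math. \textbf{155} (2019), 164--205.

\bibitem{GKM04} M. Goresky, R. Kottwitz and R. MacPherson, \emph{Homology of affine Springer fibers in the unramified case}, Duke Math. J. \textbf{121} (2004), 509--561.

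\bibitem{GKM06} M. Goresky, R. Kottwitz and R. MacPherson, \emph{Purity of equivalued affine Springer fibers}, Represent. Theory \textbf{10} (2006), 130--146.

\bibitem{GH} E. Gorsky and M. Hogancamp, \emph{Hilbert schemes and $y$-ification of Khovanov--Rozansky homology}, Geom. Topol. \textbf{26} (2022), 587--678.

\bibitem{GKO} E. Gorsky, O. Kivinen and A. Oblomkov, \emph{The affine Springer fiber-sheaf correspondence}, arXiv:2204.00303.

\bibitem{Haiman} M. Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001), 941--1006.

\bibitem{Hog} M. Hogancamp, \emph{Khovanov--Rozansky homology and higher Catalan sequences}, arXiv:1704.01562.

\bibitem{Kiv} O. Kivinen, \emph{Unramified affine Springer fibers and isospectral Hilbert schemes}, Selecta Math. (N.S.) \textbf{26} (2020); arXiv:1808.02278.

\bibitem{KK} B. Kostant and S. Kumar, \emph{The nil Hecke ring and cohomology of $G/P$ for a Kac--Moody group $G$}, Adv. Math. \textbf{62} (1986), 187--237.

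\bibitem{LP} C. Lenart and A. Postnikov, \emph{Affine Weyl groups in $K$-theory and representation theory}, Int. Math. Res. Not. IMRN (2007), no. 12.

\bibitem{Lit} P. Littelmann, \emph{Paths and root operators in representation theory}, Ann. of Math. (2) \textbf{142} (1995), 499--525.

\bibitem{Turner} J. P. Turner, \emph{A filtered basis for Haiman ideals}, arXiv:2611.28264.

\bibitem{Webster} B. Webster, \emph{Koszul duality between Higgs and Coulomb categories $\mathcal O$}, arXiv:1611.06541.

\end{thebibliography}

\end{document}
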